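\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\xO}{\Omega}
\newcommand{\xe}{\varepsilon}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\fin}{\hfill$\Box$\medskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{Best Hardy constants for the Dirichlet fractional Laplacian\\
on mean convex and convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the best Hardy constant of the Dirichlet (restricted) fractional Laplacian $(-\Delta)^s$
in the class of weakly mean convex domains of $\R^n$, $n\ge3$, for every order $s>0$. It equals
$(1-|\sin\pi s|)\,\Gamma^2(s+\frac12)/\pi$ for $s>\frac12$ and vanishes for $s\le\frac12$. It is thus
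smaller than the half space constant unless $s$ is an integer. For $s\ge\frac12$ the inside of a catenoid is an
extremal domain. We obtain the corresponding result for the Gagliardo seminorm, for all $p>1$ and in any
codimension. For convex domains we show that the half space constant is valid when $p>2$ and $sp<1$,
which solves in this range a problem of Bianchi, Brasco and Zagati. These inequalities are improved to
Hardy--Sobolev--Maz'ya inequalities with constants independent of the domain.
\end{abstract}

\section{Introduction}

Let $\xO\subsetneq\R^n$ be a nonempty open set and let $d(x)={\rm dist}(x,\R^n\setminus\xO)$, $x\in\R^n$.
For $n\ge3$, the Hardy--Sobolev--Maz'ya (HSM) inequality
\[
\int_\xO|\nabla u|^2dx\ \ge\ \frac14\int_\xO\frac{u^2}{d^2}\,dx
+c\Big(\int_\xO|u|^{\frac{2n}{n-2}}dx\Big)^{\frac{n-2}{n}},\qquad u\in C_0^\infty(\xO),
\]
goes back to \cite{Maz} for the half space; see \cite{FMaT}, \cite{FL} for other domains.
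The constant $\frac14$ does not require convexity. As shown in \cite{BFT}, the Hardy inequality holds with this
constant as soon as $\xO$ is \emph{weakly mean convex}, which means that
\begin{equation}\label{mc}
-\Delta d\ge0\quad\mbox{in }\mathcal D'(\xO).
\end{equation}
For $C^2$ domains this says that the boundary has nonnegative mean curvature \cite{LLL}.

Filippas, Moschini and Tertikas \cite{FMT1}, \cite{FMT2} developed the fractional version of this theory
for $\frac12\le s<1$. They treated the spectral fractional Laplacian under (\ref{mc}). For the
\emph{Dirichlet} fractional Laplacian, whose quadratic form is
\[
((-\Delta)^su,u)=\int_{\R^n}|\xi|^{2s}|\hat u(\xi)|^2d\xi,\qquad u\in C_0^\infty(\xO),
\]
their method needs $\xO$ to be convex. The best Hardy constant is then that of the half space \cite{BD},
\[
\kappa_s=\frac{\Gamma^2(s+\frac12)}{\pi}.
\]
This leaves the question of what is true for the Dirichlet fractional Laplacian under (\ref{mc}).
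We answer it for all orders. The answer involves a different constant,
\[
h_s=(1-|\sin\pi s|)\,\kappa_s\quad\mbox{if } s>\tfrac12,\qquad\quad h_s=0\quad\mbox{if }0<s\le\tfrac12,
\]
and, in place of the half space, the smooth weakly mean convex domain
\[
\KK=\Big\{x\in\R^n:\ \sqrt{x_1^2+x_2^2}<\cosh x_3\Big\},\qquad n\ge3 .
\]

\begin{theorem}\label{th1}
Let $s>0$.

\noindent{\bf (i)} If $\xO$ satisfies (\ref{mc}), then $((-\Delta)^su,u)\ge h_s\int_\xO u^2d^{-2s}dx$
for $u\in C_0^\infty(\xO)$. If moreover $n>2s$, there is $c=c(n,s)>0$ such that
\begin{equation}\label{main1}
((-\Delta)^su,u)\ \ge\ h_s\int_\xO\frac{u^2}{d^{2s}}\,dx
+c\Big(\int_\xO|u|^{\frac{2n}{n-2s}}dx\Big)^{\frac{n-2s}{n}}.
\end{equation}
{\bf (ii)} Let $n\ge3$. No Hardy constant larger than $h_s$ is valid for all bounded connected $\xO$ satisfying
(\ref{mc}). For $s\ge\frac12$, $h_s$ is the best Hardy constant of $\KK$.
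\end{theorem}

So convexity and mean convexity give the same constant exactly when the operator is local.
For integer $s$ the Hardy inequality is classical, see \cite{O}, \cite{BT}. For HSM inequalities of
arbitrary order in the half space see \cite{LY}.

For $0<s<1<p<\infty$ we consider more generally the Gagliardo seminorm
\[
[u]^p=\int_{\R^n}\int_{\R^n}\frac{|u(x)-u(y)|^p}{|x-y|^{n+sp}}\,dxdy .
\]
We also allow a boundary of codimension $k\in\{1,\dots,n\}$, under the condition introduced in \cite{BFT},
\begin{equation}\label{Ck}
\Delta d\le\frac{k-1}{d}\quad\mbox{in }\mathcal D'(\xO).
\end{equation}
For $k=1$ this is (\ref{mc}), and for $k=n$ it holds for every open set. It also holds in the complement of a
properly embedded minimal submanifold of codimension $k$, cf.\ \cite{HK}. Indeed, $d$ is locally semiconcave
there, and off the cut locus $\Delta d-\frac{k-1}d=-\sum\frac{\lambda_i}{1-d\lambda_i}\le-\sum\lambda_i=0$,
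where the $\lambda_i$ are the principal curvatures at the nearest point. We put
\[
\gamma_k=\pi^{\frac{n-k}2}\frac{\Gamma(\frac{k+sp}2)}{\Gamma(\frac{n+sp}2)},\qquad
H_k=2\gamma_k\int_{\{z\in\R^k:\,|z|<1\}}\frac{\big(1-|z|^{\frac{sp-k}p}\big)^p}{|e_1-z|^{k+sp}}\,dz\quad(sp>k).
\]

\begin{theorem}\label{th2}
Let $0<s<1<p<\infty$.

\noindent{\bf (i)} If $sp>k$ and $\xO$ satisfies (\ref{Ck}), then $[u]^p\ge H_k\int_\xO|u|^pd^{-sp}dx$ for
$u\in C_0^\infty(\xO)$. If moreover $sp<n$, there is $c=c(n,k,s,p)>0$ such that
\begin{equation}\label{main2}
[u]^p\ \ge\ H_k\int_\xO\frac{|u|^p}{d^{sp}}\,dx+c\Big(\int_\xO|u|^{\frac{np}{n-sp}}dx\Big)^{\frac{n-sp}{n}}.
\end{equation}
{\bf (ii)} For $sp>k$, $H_k$ is the best Hardy constant of the complement of any properly embedded minimal
submanifold of codimension $k$. Let $n\ge3$. For $sp>1$, $H_1$ is the best Hardy constant of $\KK$.
For $sp\le1$, no positive Hardy constant is valid for all bounded connected $\xO$ satisfying (\ref{mc}).
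\end{theorem}

The flat cases of Theorem \ref{th2} are due to Frank and Seiringer \cite{FS} (complement of a point) and to
Kijaczko and Sahu \cite{KS} (complement of a subspace). The case $k=n$ is a theorem of Cinti and Prinari \cite{CP}.
They write the supersolution as an infimum of flat ones, which is not possible under (\ref{Ck}) when $k<n$.

We turn to convex domains. The Hardy constant of the half space for $[u]^p$ is $\gamma_1\Lambda$, where
\[
\Lambda=2\int_0^1\frac{|1-\tau^{\frac{sp-1}p}|^p}{(1-\tau)^{1+sp}}\,d\tau+\frac2{sp}.
\]
Bianchi, Brasco and Zagati \cite{BBZ} proved that the Hardy constant of a convex domain never exceeds
$\gamma_1\Lambda$, and that it equals $\gamma_1\Lambda$ if $sp\ge1$ or $p=2$. They posed the remaining cases as
an open problem.

\begin{theorem}\label{th3}
Let $0<s<1$, and let either $p\ge2$ and $sp<1$, or $sp=1$. If $\xO$ is convex, then
$[u]^p\ge\gamma_1\Lambda\int_\xO|u|^pd^{-sp}dx$ for $u\in C_0^\infty(\xO)$. If moreover $n\ge2$, there is
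$c=c(n,s,p)>0$ such that
\begin{equation}\label{main3}
[u]^p\ \ge\ \gamma_1\Lambda\int_\xO\frac{|u|^p}{d^{sp}}\,dx
+c\Big(\int_\xO|u|^{\frac{np}{n-sp}}dx\Big)^{\frac{n-sp}{n}}.
\end{equation}
\end{theorem}

For $1<sp<n$, inequality (\ref{main3}) follows from the results of \cite{DF}, \cite{DK} on the regional seminorm,
in which one integrates over $\xO\times\xO$ only. For the half Laplacian it is stated in \cite{FMT2} for
uniformly Lipschitz convex domains of finite inner radius, with $c$ depending on $\xO$.
Some restriction on $p$ is necessary when $sp<1$, cf.\ \cite{BSZ}. The characteristic function of an interval has
Hardy quotient $2^{2-sp}/(sp)$, whereas $\Lambda\to4/s$ as $p\to1$. We do not determine where in
$1<p<2$ the transition takes place, nor do we treat the regional seminorm under (\ref{mc}).

Condition (\ref{Ck}) is local and concerns only the inside of $\xO$, while our energies involve
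all of $\R^n$. The link between them is the following comparison, in the spirit of \cite{CY}, for the heat flow
of the whole space. We write $p^m_t(z)=(4\pi t)^{-m/2}e^{-|z|^2/4t}$ for $z\in\R^m$.

\begin{theorem}\label{th4}
Let $\xO$ satisfy (\ref{Ck}) and let $F:[0,\infty)\to\R$ be bounded and nondecreasing.
Then for all $x\in\R^n$ and $t>0$,
\begin{equation}\label{heat}
\int_{\R^n}p^n_t(x-y)\,F(d(y))\,dy\ \le\ \int_{\R^k}p^k_t(d(x)e_1-z)\,F(|z|)\,dz .
\end{equation}
\end{theorem}

One choice of $F$ gives the Hardy inequality of Theorem \ref{th2}. Small perturbations of this choice show that
$d$ is distributed almost as in the flat case wherever the Hardy deficit is small, and this leads to the Sobolev term.

Section 2 contains the proof of Theorem \ref{th4} and the two kernel estimates that we need. Theorems \ref{th1}
and \ref{th2} are proved in Section 3, and Theorem \ref{th3} in Section 4. Functions are real valued, and
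$c$, $C$ denote positive constants depending only on $n,k,s,p$.

\section{The proof of Theorem \ref{th4}}

Recall that $|\nabla d|=1$ a.e.\ in $\xO$ and $\nabla d=0$ a.e.\ outside $\xO$. By mollification, (\ref{Ck}) gives
\begin{equation}\label{weak}
\int_\xO\Big(\nabla d\cdot\nabla\zeta+\frac{k-1}{d}\,\zeta\Big)dx\ge0
\end{equation}
for every Lipschitz $\zeta\ge0$ with compact support in $\xO$.

\medskip\noindent{\em Proof of Theorem \ref{th4}:} We can approximate $F$ from above, boundedly and
outside a countable set, by smooth nondecreasing functions that are constant near $0$ and near $\infty$.
The right hand side of (\ref{heat}) passes to the limit, so we may assume that $F$ is such a function. Let
\[
\psi(\rho,t)=\int_{\R^k}p_t^k(\rho e_1-z)F(|z|)\,dz .
\]
This function is smooth with bounded derivatives and even in $\rho$, and
$\psi_t=\psi_{\rho\rho}+\frac{k-1}\rho\psi_\rho$. The convolution of two radially nonincreasing functions is
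radially nonincreasing. Applying this to $p^k_t$ and $\sup F-F(|\cdot|)$ we get $0\le\psi_\rho\le C_F\rho$ for $\rho\ge0$.
Moreover $\psi(0,t)=\int p_1^k(z)F(\sqrt t\,|z|)dz$, so $\psi_t(0,t)\ge0$.

Set $w(x,t)=\psi(d(x),t)$ on $\R^n\times[0,\infty)$. Let $0\le\eta\in C_0^\infty(\R^n)$ and
$\sigma_\xe(\rho)=\min\{(\rho/\xe-1)_+,1\}$. Taking $\zeta=\psi_\rho(d,t)\sigma_\xe(d)\eta$ in (\ref{weak}) we find
\[
\int_\xO\sigma_\xe(d)\,(w_t\eta+\nabla w\cdot\nabla\eta)\,dx\ \ge\ -\int_\xO\psi_\rho(d,t)\sigma_\xe'(d)\,\eta\,dx
\ \ge\ -2C_F\int_{\{\xe<d<2\xe\}}\eta\,dx .
\]
The last term tends to $0$ with $\xe$. Outside $\xO$ we have $\nabla w=0$ a.e.\ and $w_t=\psi_t(0,t)\ge0$. Hence
\[
\int_{\R^n}(w_t\eta+\nabla w\cdot\nabla\eta)\,dx\ge0 .
\]
Since $w_t$ and $\nabla w$ are bounded, $\eta$ may be taken to be a Gaussian. It follows that
$r\mapsto\int p^n_{t-r}(x-y)w(y,r)\,dy$ is nondecreasing on $(0,t)$. Its limits at the two endpoints are the two
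sides of (\ref{heat}). \fin

From now on $\tau=\tau(x,y)=d(y)/d(x)$ for $x\in\xO$. Given $\alpha>0$ and a symmetric kernel $N\ge0$, we define
measures $\nu_x$ on $[0,\infty)$ by
\begin{equation}\label{nux}
\int F\,d\nu_x=d(x)^\alpha\int F(\tau(x,y))\,N(x,y)\,dy,\qquad x\in\xO .
\end{equation}
They will be compared with model measures $\nu$ that have the symmetry
\begin{equation}\label{sym}
\int F(\tau)\,d\nu(\tau)=\int F(1/\tau)\,\tau^{\alpha-k}\,d\nu(\tau).
\end{equation}

\begin{lemma}\label{jump}
Let $\xO$ satisfy (\ref{Ck}), $\alpha=sp$, and $N(x,y)=|x-y|^{-n-\alpha}$ on $\R^n\times\R^n$. Define $\nu$ by
$\int F\,d\nu=\gamma_k\int_{\R^k}F(|z|)|e_1-z|^{-k-\alpha}dz$. Then (\ref{sym}) holds,
\begin{equation}\label{tail}
\nu_x(\{|\tau-1|\ge r\})\le Cr^{-\alpha}\qquad(r>0),
\end{equation}
and $\int F\,d\nu_x\le\int F\,d\nu$ for every nondecreasing $F:[0,\infty)\to\R$ that vanishes near $1$.
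\end{lemma}

\noindent{\em Proof:} The inversion $z\mapsto z/|z|^2$ gives (\ref{sym}), and (\ref{tail}) follows from
$|x-y|\ge|\tau-1|\,d(x)$. For the last claim we may take $F$ bounded, by monotone convergence.
We apply (\ref{heat}) to $F(\cdot/d(x))$ and integrate in $t$, using
\[
\int_0^\infty p_t^m(z)\,t^{-1-\alpha/2}dt=2^\alpha\pi^{-m/2}\,\Gamma\big(\tfrac{m+\alpha}2\big)|z|^{-m-\alpha}.
\]
The integrals converge absolutely because $F$ vanishes near $1$. \fin

For orders $1\le s<\frac32$ we use the Green function instead of the jump kernel. If $\xO$ is bounded, let $A$ be
the Laplacian $-\Delta$ in $\xO$ with zero boundary values, and let $G\ge0$ be the kernel of
$A^{-s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-tA}dt$. For the corresponding operator $A_1$ on $(0,\infty)$, this kernel is
\[
G_1(a,b)=\frac1{\Gamma(s)}\int_0^\infty t^{s-1}\big(p^1_t(a-b)-p_t^1(a+b)\big)dt
=\frac{|a-b|^{2s-1}-(a+b)^{2s-1}}{2\,\Gamma(2s)\cos\pi s}.
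\]

\begin{lemma}\label{green}
Let $\xO$ be bounded and satisfy (\ref{mc}). Let $1\le s<\frac32$, $\alpha=2s$, $k=1$, and
\[
N(x,y)=d(x)^{-2s}G(x,y)\,d(y)^{-2s}\ \mbox{ on }\xO\times\xO,\qquad d\nu=G_1(1,\tau)\,\tau^{-2s}d\tau .
\]
Then (\ref{sym}) holds, $\nu_x\le\nu$ as measures for a.e.\ $x$, and $\int\tau^{s-1/2}d\nu=1/h_s$.
\end{lemma}

\noindent{\em Proof:} As $G_1$ is symmetric and homogeneous of degree $2s-1$, (\ref{sym}) holds.
Let $0\le f\in C_0^\infty(0,\infty)$ and
\[
F(a)=\int_0^\infty\min(a,b)f(b)\,db=\int_0^\infty (e^{-tA_1}f)(a)\,dt .
\]
Then $F\ge0$, $F'\ge0$ and $-F''=f$. By (\ref{weak}), $-\Delta F(d)\ge f(d)$, and therefore $A^{-1}[f(d)]\le F(d)$.

The odd extension of $F$ is nondecreasing, so $\psi=e^{-tA_1}F$ is nonnegative and nondecreasing in the space variable.
By (\ref{weak}) again, $\psi(d,t)$ is a weak supersolution of the heat equation in $\xO$. The maximum principle gives
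$e^{-tA}[F(d)]\le\psi(d,t)$. If $s>1$ we integrate this against $t^{s-2}dt/\Gamma(s-1)$. In all cases we arrive at
\[
\int_\xO G(x,y)f(d(y))\,dy\le\int_0^\infty G_1(d(x),b)f(b)\,db ,
\]
which by homogeneity means $\nu_x\le\nu$.

Finally, $\int_0^\infty\big(|1-\tau|^{2s-1}-(1+\tau)^{2s-1}\big)\tau^{-s-1/2}d\tau$ is analytic for
$0<{\rm Re}\,s<\frac32$. For $0<s<\frac12$ it equals $2B(2s,\frac12-s)-B(\frac12-s,\frac12-s)$, where $B$ is the Beta function.
Analytic continuation and the reflection formula give
\[
\int\tau^{s-1/2}d\nu=\frac{\pi(1-\sin\pi s)}{\Gamma^2(s+\frac12)\cos^2\pi s}=\frac1{(1+\sin\pi s)\kappa_s}=\frac1{h_s},
\]
since $\sin\pi s\le0$ in our range. \fin

\section{The proofs of Theorems \ref{th1} and \ref{th2}}

We begin with two Lemmas. The first is the discrete Picone inequality, which underlies the ground state method of
\cite{FS}. We write $t^{\langle p-1\rangle}=|t|^{p-2}t$ and, for $a,b\ge0$ and $\theta>0$,
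\[
R(a,b,\theta)=|a-b|^p-(1-\theta)^{\langle p-1\rangle}a^p-(1-\theta^{-1})^{\langle p-1\rangle}b^p .
\]

\begin{lemma}\label{picone}
We have $R\ge0$. If $\theta$ ranges over a compact subset of $(0,\infty)$, $\delta\in(0,1)$ and
$b\le(1-\delta)\theta a$, then $R(a,b,\theta)\ge c'a^p$, where $c'>0$ depends only on that set, $\delta$ and $p$.
\end{lemma}

\noindent{\em Proof:} For $\theta<1$, strict convexity gives
$a^p\le(1-\theta)\big|\frac{a-b}{1-\theta}\big|^p+\theta\big(\frac b\theta\big)^p$, with equality only if $b=\theta a$.
Multiplying by $(1-\theta)^{p-1}$ we see that $R\ge0$, with equality only if $b=\theta a$. The same is clear for $\theta=1$,
and follows for $\theta>1$ from $R(a,b,\theta)=R(b,a,1/\theta)$. The last claim follows by homogeneity and compactness. \fin

The second Lemma says that a function in $L^q$ cannot grow like $d^\beta$ at almost all of its mass. Fix a nonzero
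$\chi\in C_0^\infty(2,3)$ with $0\le\chi\le1$, and let $J=[\frac13,\frac12]\cup[2,3]$. Given $\beta\in\R$, $q>1$ and measures
$\nu_x$, $\nu$, put
\[
\chi_1(\tau)=\tau^{\beta q}\chi(\tau),\qquad\chi_2(\tau)=\tau^\alpha\chi(1/\tau),\qquad
\omega(x)=\sum_{j=1}^2\Big|\int\chi_j\,d(\nu_x-\nu)\Big| .
\]

\begin{lemma}\label{mass}
Let $\nu_x$ be given by (\ref{nux}), with $\nu_x(J)\le C_0$ for a.e.\ $x$. Let $\nu$ satisfy (\ref{sym}) and have a positive
continuous density on $J$, and let $\beta q+k>0$. Then there is $\delta\in(0,1)$, depending only on
$\alpha,\beta,k,q,\nu,C_0$, with the following property. For every $0\le u\in L^q(\xO)$ the set
\[
S=\Big\{x\in\xO:\ \omega(x)+d(x)^\alpha\int_{\{y:\ 2\le\tau\le3,\ u(y)\le(1-\delta)\tau^\beta u(x)\}}N(x,y)\,dy\ \ge\ \delta\Big\}
\]
satisfies $\int_Su^qdx\ge\delta\int_\xO u^qdx$.
\end{lemma}

\noindent{\em Proof:} Let $a_j=\int\chi_j\,d\nu$. By (\ref{sym}) we have $a_2=\int\tau^{-k}\chi\,d\nu<a_1$. Consider
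\[
I=\int_\xO\int_\xO d(x)^\alpha N(x,y)\,\chi(\tau(x,y))\,u(y)^q\,dydx .
\]
For $x\notin S$ the integral in $y$ is at least $(1-\delta)^q(a_1-\delta-\delta\sup\chi_1)\,u(x)^q$.
On the other hand, integrating first in $x$ and using the symmetry of $N$,
\[
I=\int_\xO u(y)^q\Big(\int\chi_2\,d\nu_y\Big)dy\le(a_2+\delta)\int_{\xO\setminus S}u^qdy+C_0\int_Su^qdy .
\]
Hence $\frac12(a_1-a_2)\int_{\xO\setminus S}u^q\le C_0\int_Su^q$ for all small $\delta$, and the Lemma follows. \fin

\noindent{\em Proof of Theorem \ref{th2} (i):} Let $\alpha=sp$, $\beta=(\alpha-k)/p>0$, and let $N,\nu_x,\nu$ be as in
Lemma \ref{jump}. Replacing $u$ by $|u|$, we may assume that $u\ge0$ is Lipschitz with compact support in $\xO$.
Let $Q=[u]^p-H_k\int u^pd^{-\alpha}dx$.

For $0<\xe<\ln2$ let $\Phi_\xe(\tau)=0$ if $|\ln\tau|<\xe$, and $\Phi_\xe(\tau)=(\tau^\beta-1)^{\langle p-1\rangle}$ for all other
$\tau\ge0$. This function is nondecreasing and $\Phi_\xe(0)=-1$. Since $\beta(p-1)<\alpha$, (\ref{tail}) shows that
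$\int|\Phi_\xe|d\nu_x$ is bounded in $x$. By (\ref{sym}),
\[
-2\int\Phi_\xe\,d\nu=2\int_0^{e^{-\xe}}(1-\tau^\beta)^p\,d\nu\ \longrightarrow\ H_k\qquad(\xe\to0).
\]
We discard from $[u]^p$ the pairs in $\xO\times\xO$ with $|\ln\tau|<\xe$, which form a symmetric set.
By the definition of $R$,
\begin{equation}\label{gs}
[u]^p\ge\iint_{\xO\times\xO,\ |\ln\tau|\ge\xe}R(u(x),u(y),\tau^\beta)\,N\,dxdy
-2\int_\xO\frac{u^p}{d^\alpha}\Big(\int\Phi_\xe\,d\nu_x\Big)dx .
\end{equation}
Here the pairs with one point outside $\xO$ are accounted for by the mass of $\nu_x$ at $0$.
Lemma \ref{jump} gives $\int\Phi_\xe\,d(\nu-\nu_x)\ge0$. Letting $\xe\to0$ we obtain $Q\ge0$.

Now let $\alpha<n$ and $q=\frac{np}{n-\alpha}$. Then
\begin{equation}\label{expo}
\beta q+k=\frac{\alpha(n-k)}{n-\alpha}>0,\qquad q=p+\frac{\alpha q}n .
\end{equation}
On $J$ the derivative of $\Phi_\xe$ is positive and independent of $\xe$. So the functions $\Phi_\xe\pm c\chi_j$ are
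nondecreasing for a small $c$, and Lemma \ref{jump} yields $\int\Phi_\xe\,d(\nu-\nu_x)\ge c\,\omega(x)$.
Thus (\ref{gs}) gives in the limit
\begin{equation}\label{def}
Q\ge\int_\xO D\,dx,\qquad D(x)=c\,\omega(x)\frac{u(x)^p}{d(x)^\alpha}+\int_\xO R(u(x),u(y),\tau^\beta)\,N(x,y)\,dy .
\end{equation}

Normalize $\|u\|_q=1$ and let $S$, $\delta$ be given by Lemma \ref{mass}. By Lemma \ref{picone}, $D\ge c\,u^pd^{-\alpha}$ on $S$.
We claim that
\begin{equation}\label{claim}
D\ge c\,u^q\quad\mbox{on }S .
\end{equation}
We argue with level sets, as in the proof of the fractional Sobolev inequality in \cite{SV}.
Let $x\in S$ with $u(x)>0$, and put $\rho=L\,u(x)^{-q/n}$, with $L$ to be fixed. By (\ref{expo}) it suffices to show that
$D(x)\ge c\,u(x)^p\rho^{-\alpha}$. This is clear if $d(x)\le4\rho$.

If $d(x)>4\rho$, then $\frac12\le\tau\le\frac32$ on the shell
$\rho<|y-x|<2\rho$. Let $\mu=\frac12\min_{[1/2,3/2]}\tau^\beta$. By Chebyshev's inequality,
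\begin{equation}\label{cheb}
|\{u>\mu u(x)\}|\le\mu^{-q}L^{-n}\rho^n .
\end{equation}
For a large $L=L(n,k,s,p)$ this is less than half the volume of the shell. On the rest of the shell
$R\ge c\,u(x)^p$ by Lemma \ref{picone}. This proves (\ref{claim}).

We conclude that $Q\ge c\int_Su^qdx\ge c\delta$, which is (\ref{main2}). \fin

For $s>1$ the form $((-\Delta)^su,u)$ does not decrease when $u$ is replaced by $|u|$, and the above argument is not available.
We pass through the spectral operator $A^s$, whose inverse preserves positivity.

\begin{theorem}\label{th31}
Let $1\le s<\frac32$ and let $\xO$ be bounded and satisfy (\ref{mc}). Then Theorem \ref{th1} (i) holds with
$(A^su,u)$ in place of $((-\Delta)^su,u)$.
\end{theorem}

\noindent{\em Proof:} Let $N,\nu_x,\nu$ be as in Lemma \ref{green} and $\beta=s-\frac12$. Put
\[
Q=(A^su,u)-h_s\int_\xO u^2d^{-2s}dx,\qquad g=h_sd^{-2s}u,\qquad v=u-A^{-s}g .
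\]
Then $Q=(A^sv,v)+(u,g)-(g,A^{-s}g)$, and $(g,A^{-s}g)\le h_s^2\iint N|u(x)||u(y)|\,dxdy$. We insert the identity
$2ab=\theta a^2+\theta^{-1}b^2-\theta^{-1}(b-\theta a)^2$ with $a=|u(x)|$, $b=|u(y)|$, $\theta=\tau^\beta$.
Since $\int\tau^\beta d\nu=1/h_s$, we get
\begin{equation}\label{dual}
Q\ge(A^sv,v)+h_s^2\int_\xO D\,dx,
\end{equation}
where now
\[
D(x)=\frac{u(x)^2}{d(x)^{2s}}\int\tau^\beta d(\nu-\nu_x)
+\frac12\int_\xO\big(|u(y)|-\tau^\beta|u(x)|\big)^2\tau^{-\beta}N(x,y)\,dy .
\]
As $\nu_x\le\nu$, we have $D\ge0$ and hence $Q\ge0$.

Let $n>2s$, $q=\frac{2n}{n-2s}$ and $\|u\|_q=1$. We must bound $Q$ from below, so we may assume $Q\le1$.
Since $\nu_x\le\nu$, Lemma \ref{mass} applies to $|u|$, and $\omega(x)\le C\int\tau^\beta d(\nu-\nu_x)$.
Thus $D\ge c\,u^2d^{-2s}$ on $S$. Set
\[
\varphi=d^{-n/q},\qquad E_L=\{x\in\xO:\ |u|>L\varphi\},
\]
and note that $\varphi^{q-2}=d^{-2s}$. Outside $E_L$ we have $|u|^q\le L^{q-2}u^2d^{-2s}$. Hence for every $L>0$,
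\begin{equation}\label{split}
\delta\le\int_S|u|^qdx\le CL^{q-2}Q+\int_{E_L}|u|^qdx .
\end{equation}

To estimate the last term we use $|u|\le|v|+U$, where $U=A^{-s}|g|$. Since $G(x,y)\le C|x-y|^{2s-n}$, the
Hardy--Littlewood--Sobolev inequality and duality give
\begin{equation}\label{v}
\|v\|_q^2\le C(A^sv,v)\le CQ .
\end{equation}
Next, by $\int\tau^\beta d\nu_x\le1/h_s$ and the Cauchy--Schwarz inequality,
\[
U(x)=h_s\,d(x)^{2s}\int_\xO N(x,y)|u(y)|\,dy\le|u(x)|+C\,d(x)^sD(x)^{1/2}.
\]
Fix $x\in\xO$ and let $r=d(x)$. As $\|u\|_q=1$ and $\int D\le C$, it follows that the mean value of $U$ over
the ball $B(x,r/4)$ is at most $C\varphi(x)$.

Let $g_0$ be equal to $|g|$ outside $B(x,r/2)$ and to $0$ inside. The function $V=e^{-tA}g_0$, extended by zero to $t\le0$,
is a nonnegative solution of the heat equation in $B(x,r/2)\times\R$. By the parabolic Harnack inequality,
$V(x,t)\le CV(z,t+r^2)$ for all $t$ and all $z\in B(x,r/4)$. Since $t^{s-1}\le(t+r^2)^{s-1}$, integration in $t$ gives
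$A^{-s}g_0(x)\le CU(z)$. Averaging in $z$, we get $A^{-s}g_0(x)\le C\varphi(x)$.

Let $M\ge1$. On $B(x,r/2)\setminus E_M$ we have $|g|\le CM\varphi(x)r^{-2s}$, so this set contributes at most $CM\varphi(x)$
to $U(x)$. On $E_M$ we have $|g|\le h_sM^{2-q}|u|^{q-1}$. Altogether, with a constant $C_1=C_1(n,s)$,
\[
|u(x)|\le|v(x)|+CM^{2-q}\int_\xO\frac{|u(y)|^{q-1}}{|x-y|^{n-2s}}\,dy+C_1M\varphi(x).
\]
Take $L=2C_1M$. On $E_L$ the last term is at most $|u(x)|/2$. By (\ref{v}) and the Hardy--Littlewood--Sobolev inequality,
$\|u\|_{L^q(E_L)}\le C(Q^{1/2}+M^{2-q})$. We insert this in (\ref{split}) and fix $M=M(n,s)$ large. This gives
$\delta/2\le C(Q+Q^{q/2})$, so $Q\ge c$. \fin

\noindent{\em Proof of Theorem \ref{th1} (i):} For $s\le\frac12$ the statement reduces to the Sobolev inequality.

For $\frac12<s<1$ we use Theorem \ref{th2} with $p=2$ and $k=1$. We have
\[
((-\Delta)^su,u)=\frac{b_s}{\gamma_1}[u]^2,\qquad b_s=\frac{\Gamma(1+2s)\sin\pi s}{2\pi},
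\]
and $b_s\Lambda=\kappa_s$, both sides being the half space constant \cite{BD}, \cite{BBZ}. Splitting the integral in $H_1$
at $z=0$,
\[
\frac{H_1}{\gamma_1}=\Lambda-\frac1s+\int_0^\infty\frac{(1-\tau^{s-1/2})^2}{(1+\tau)^{1+2s}}\,d\tau
=\Lambda-\frac{2\,\Gamma^2(s+\frac12)}{\Gamma(1+2s)} .
\]
Hence $b_sH_1/\gamma_1=(1-\sin\pi s)\kappa_s=h_s$.

Let $1\le s<\frac32$. The distance function of a finite intersection is the minimum of the distance functions,
so (\ref{mc}) is preserved under finite intersections. Intersecting with a large ball does not change $d$ on the support of $u$,
so we may assume that $\xO$ is bounded. The claim then follows from Theorem \ref{th31} and the inequality
$((-\Delta)^su,u)\ge(A^su,u)$ of Musina and Nazarov \cite{MN}. The latter is an equality for $s=1$.
For $1<s<2$ it follows from $\lambda^s=c\int_0^\infty\lambda^2(\lambda+t)^{-1}t^{s-2}dt$, because for $f=\Delta u$ the quantity
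\[
(f,(A+t)^{-1}f)=\sup_{\phi\in H^1_0(\xO)}\int\big(2f\phi-|\nabla\phi|^2-t\phi^2\big)dx
\]
can only increase when $\xO$ is replaced by $\R^n$.

For $s\ge\frac32$ we argue by induction, as is done for integer orders in \cite{O}, \cite{BT}. Taking
$\zeta=u^2d^{1-2s}$ and $k=1$ in (\ref{weak}) and using the Cauchy--Schwarz inequality, we get
\[
\int_\xO|\nabla u|^2d^{2-2s}dx\ge\big(s-\tfrac12\big)^2\int_\xO u^2d^{-2s}dx .
\]
We have $((-\Delta)^su,u)=\sum_i((-\Delta)^{s-1}\partial_iu,\partial_iu)$ and $h_s=(s-\frac12)^2h_{s-1}$.
So the Hardy inequality of order $s-1$, applied to each $\partial_iu$, gives that of order $s$. If $n>2s$,
the same holds for (\ref{main1}), by the Sobolev inequality $\|\nabla u\|_{2n/(n-2s+2)}\ge c\|u\|_{2n/(n-2s)}$. \fin

It remains to show that the constants are the best possible.

\medskip\noindent{\em Proof of Theorems \ref{th1} (ii) and \ref{th2} (ii):} Let $\mathfrak h(\xO)$ be the best Hardy constant
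for the energy under consideration. It is invariant under dilations and rigid motions. We use two further facts.

(a) If $d_{\xO_j}\to d_\xO$ locally uniformly in $\R^n$, then $\limsup\mathfrak h(\xO_j)\le\mathfrak h(\xO)$.
Indeed, a test function for $\xO$ is admissible for $\xO_j$ when $j$ is large, and its quotients converge.

(b) For $O\subsetneq\R^k$ we have $\mathfrak h(O\times\R^{n-k})\le\gamma_k\mathfrak h(O)$ for the energy $[u]^p$.
To see this, take $u=f(x')\eta_\xe(x'')$, with $\eta_\xe=\eta(\xe\,\cdot)$ and $\eta\in C_0^\infty(\R^{n-k})$. Minkowski's inequality gives
\[
[u]\le\gamma_k^{1/p}[f]\,\|\eta_\xe\|_p+C\|f\|_p[\eta_\xe],
\]
and $[\eta_\xe]/\|\eta_\xe\|_p\to0$. For $((-\Delta)^su,u)$, Plancherel's theorem and the same functions give
$\mathfrak h(O\times\R^{n-k})\le\mathfrak h(O)$.

By \cite[Theorem 1.1]{FS}, $\mathfrak h(\R^k\setminus\{0\})=H_k/\gamma_k$ for $sp>k$. Blowing up a submanifold at one of its points
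and using (a), (b), we see that the constant of its complement is at most $H_k$.

For $\KK$ we blow down instead. With $r=\sqrt{x_1^2+x_2^2}$, the complement of $\xe\KK$ is
$\{r\ge\xe,\ |x_3|\le\xe\,{\rm arcosh}(r/\xe)\}$. Hence $d_{\xe\KK}\to|x_3|$ locally uniformly, and
\begin{equation}\label{cat}
\mathfrak h(\KK)\le\mathfrak h(\{x_3\ne0\}).
\end{equation}
For $[u]^p$ with $sp>1$ this gives $\mathfrak h(\KK)=H_1$.

For $(-\Delta)^s$ with $s\ge\frac12$ we bound $\mathfrak h(\R\setminus\{0\})$ by means of the Mellin transform, as in \cite{Y}.
Let $f\in C_0^\infty(0,\infty)$ and let $\hat f$ be the Fourier transform of its even extension. Then
\[
\int_0^\infty\xi^{z-1}\hat f(\xi)\,d\xi=\sqrt{2/\pi}\ \Gamma(z)\cos\frac{\pi z}2\int_0^\infty x^{-z}f(x)\,dx,\qquad{\rm Re}\,z>0 .
\]
This is classical for ${\rm Re}\,z<1$, and both sides are analytic. Take $f(x)=x^{s-1/2}\eta(\xe\ln x)$ with $\eta\in C_0^\infty(\R)$,
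and apply Plancherel's theorem on the line ${\rm Re}\,z=s+\frac12$. The multiplier grows at most polynomially on this line,
so as $\xe\to0$ the Hardy quotient tends to
\[
\frac2\pi\,\Gamma^2\big(s+\tfrac12\big)\cos^2\frac{\pi(2s+1)}4=(1-\sin\pi s)\kappa_s .
\]
For the odd extension the cosine becomes a sine, and the limit is $(1+\sin\pi s)\kappa_s$. The smaller of the two limits
is $h_s$. By (b), (\ref{cat}) and part (i), $\mathfrak h(\KK)=h_s$. By (a), the constants of the bounded connected sets
$\KK\cap B(0,j)$ tend to $h_s$.

Finally let $sp\le1$; for $p=2$ this covers the remaining case of Theorem \ref{th1}. The sets
\[
\xO_j=B(0,j)\cap\bigcap_{i\in\mathbb Z,\ |i|\le j}\big(j^{-1}\KK+ie_3\big)
\]
are bounded and satisfy (\ref{mc}). They are connected, since each contains the segment from any of its points to the
projection of that point on the $x_3$ axis. Moreover $d_{\xO_j}\to{\rm dist}(x_3,\mathbb Z)$ locally uniformly.
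By (a) and (b) it suffices to check that $\mathfrak h(\R\setminus\mathbb Z)=0$. For $sp\le1$ points have zero capacity, so
$C_0^\infty(\R\setminus\mathbb Z)$ is dense in $W^{s,p}(\R)$. As $d\le1$, we get
$\mathfrak h(\R\setminus\mathbb Z)\le\inf_{f\in W^{s,p}(\R)}[f]^p/\|f\|_p^p=0$. \fin

\section{The proof of Theorem \ref{th3}}

In this section $s$ and $p$ are as in Theorem \ref{th3}, $\alpha=sp\le1$ and $\beta=(\alpha-1)/p\le0$. When $n\ge2$ we put
$q=\frac{np}{n-\alpha}$, so that (\ref{expo}) holds with $k=1$.

The main step is one dimensional. Negative powers of $d$ need not be supersolutions on an interval, as an example in
\cite{BBZ} shows. Nevertheless the particular power $d^\beta$ is one when $p\ge2$.

\begin{lemma}\label{interval}
Let $I\subsetneq\R$ be an open interval with distance function $d$. There is a function $w\ge0$ on $I$ such that,
for every Lipschitz $u\ge0$ with compact support in $I$,
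\begin{equation}\label{1d}
\int_\R\int_\R\frac{|u(x)-u(y)|^p}{|x-y|^{1+\alpha}}\,dxdy=\Lambda\int_I\frac{u^p}{d^\alpha}\,dx+\int_ID\,dx,
\end{equation}
where
\[
D(x)=2w(x)u(x)^p+\int_I\frac{R(u(x),u(y),\tau^\beta)}{|x-y|^{1+\alpha}}\,dy .
\]
Moreover, if $n\ge2$ there is $\xe=\xe(n,s,p)>0$ such that the set $\Sigma=\{D\ge\xe\,u^pd^{-\alpha}\}$ satisfies
$\int_\Sigma u^qdx\ge\xe\int_Iu^qdx$.
\end{lemma}

\noindent{\em Proof:} By the definition of $R$, (\ref{1d}) holds with
\[
w(x)=\int_I\frac{(1-\tau^\beta)^{\langle p-1\rangle}}{|x-y|^{1+\alpha}}\,dy+\int_{\R\setminus I}\frac{dy}{|x-y|^{1+\alpha}}
-\frac{\Lambda}{2d(x)^\alpha}.
\]
The first integral converges absolutely, since either $\beta=0$, or $p-1>\alpha$ and $|\beta|(p-1)<1$.
If $I$ is a half line, the substitution $\tau\mapsto1/\tau$ on $\{\tau>1\}$ shows that $w=0$.

Otherwise, by scaling and symmetry, we may take $I=(0,2)$ and $0<x<1$. Let $g(\theta)=1-(1-\theta)^{\langle p-1\rangle}$,
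an increasing function with $g(0)=0$. Subtracting the identity for the half line, we get
\[
w(x)=\int_1^\infty\frac{g\big((y/x)^\beta\big)}{(y-x)^{1+\alpha}}\,dy
-\int_1^2\frac{g\big(((2-y)/x)^\beta\big)}{(y-x)^{1+\alpha}}\,dy .
\]
Put $y=1/b$ in the first integral and $y=2-b$ in the second. With $X=x^{-\beta}\le1$ and $T=b^\beta\ge1$,
\begin{equation}\label{w}
w(x)=\int_0^1\left[\frac{T^p\,g(X/T)}{(1-bx)^{1+\alpha}}-\frac{g(XT)}{(2-b-x)^{1+\alpha}}\right]db .
\end{equation}
The first denominator is the smaller one, because $(2-b-x)-(1-bx)=(1-b)(1-x)>0$. We claim that
$T^pg(X/T)\ge g(XT)$. If $\alpha=1$, then $X=T=1$ and there is equality. If $p\ge2$, regard $X\in[0,1]$ as a variable.
Both sides vanish at $X=0$, and
\[
\frac{\partial}{\partial X}\big(T^pg(X/T)-g(XT)\big)=(p-1)\,T\,\big((T-X)^{p-2}-|1-XT|^{p-2}\big)\ge0,
\]
since $(T-X)^2-(1-XT)^2=(T^2-1)(1-X^2)\ge0$. So the integrand in (\ref{w}) is positive. Thus $w$ is positive and
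continuous on $(0,1)$, and in particular $w\ge c$ where $\frac13\le d\le\frac23$.

For the last statement we apply Lemma \ref{mass} on $I$, with $k=1$ and $d\nu=|1-\tau|^{-1-\alpha}d\tau$. We take
$N(x,y)=|x-y|^{-1-\alpha}$ if $x$ and $y$ have the same nearest endpoint, and $N=0$ otherwise.
On a half line $\omega=0$, so Lemma \ref{picone} gives $S\subset\Sigma$ for small $\xe$, and we are done.

On $I=(0,2)$ we have $\omega=0$ where $d\le\frac13$. Hence, for small $\xe$, $\Sigma$ contains both $S\cap\{d\le\frac13\}$ and
$\{\frac13\le d\le\frac23\}$. Suppose that $d(x)>\frac23$ and $x\notin\Sigma$. If $\xe$ is small, Lemma \ref{picone} forces
$u(y)>u(x)/2$ on at least half of the interval $\frac13<y<\frac23$. So $u(x)^q\le C\int_\Sigma u^q$. Therefore
$\delta\int_Iu^q\le\int_Su^q\le C\int_\Sigma u^q$, with $C$ independent of $\xe$, and we take $\xe\le\delta/C$. \fin

\noindent{\em Proof of Theorem \ref{th3}:} We may assume that $u\ge0$ is Lipschitz. Following Loss and Sloane \cite{LS},
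who adapted a method of Davies, we integrate over lines. For a unit vector $e$, the line through $x\in\xO$ in the direction $e$ meets
$\xO$ in an interval $I$. Let $d_e(x)$ and $D_e(x)$ be the functions of Lemma \ref{interval} for the restriction of $u$ to $I$.
If $I$ is the whole line we set $d_e=\infty$, $\tau=1$ and $w=0$, and the conclusions of the Lemma hold trivially.
Polar coordinates give
\[
[u]^p=\frac12\int_{\mathbb S^{n-1}}\int_\xO\Big(\Lambda\frac{u^p}{d_e^\alpha}+D_e\Big)dx\,de .
\]
Let $\mathbf n$ be the normal to the supporting hyperplane at a boundary point nearest to $x$. Then
$d_e(x)\le d(x)/|e\cdot\mathbf n|$, and $\frac12\int_{\mathbb S^{n-1}}|e\cdot\mathbf n|^\alpha de=\gamma_1$. Hence
\begin{equation}\label{lines}
[u]^p-\gamma_1\Lambda\int_\xO\frac{u^p}{d^\alpha}\,dx\ge\frac12\int_{\mathbb S^{n-1}}\int_\xO D_e\,dx\,de\ \ge\ 0 .
\end{equation}

Now let $n\ge2$ and $\|u\|_q=1$. Consider the probability measure $P=|\mathbb S^{n-1}|^{-1}u^q\,dx\,de$.
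By Lemma \ref{interval}, the set $Z$ of pairs $(x,e)$ with $D_e\ge\xe\,u^pd_e^{-\alpha}$ has $P(Z)\ge\xe$.

For $u(x)>0$ let $\rho=L\,u(x)^{-q/n}$ and $\mu$ be as in (\ref{cheb}). Call $(x,e)$ exceptional if $u(x+re)>\mu u(x)$ on more than half of
the interval $\rho<r<2\rho$. By (\ref{cheb}) and polar coordinates, for each $x$ the exceptional directions have measure
at most $2\mu^{-q}L^{-n}$. Fix $L=L(n,s,p)$ so that the exceptional pairs have probability at most $\xe/2$.

Let $(x,e)\in Z$ be non-exceptional. We claim that
\[
D_e(x)\ge c\,u(x)^p\rho^{-\alpha}=cL^{-\alpha}u(x)^q .
\]
If $d_e(x)\le4\rho$, this holds by the definition of $Z$. If $d_e(x)>4\rho$, then $\frac12\le\tau\le\frac32$ at the points $x+re$
with $\rho<r<2\rho$, and it follows from Lemma \ref{picone}. Such pairs have probability at least $\xe/2$.
So the right hand side of (\ref{lines}) is at least $c\,\xe$, and (\ref{main3}) follows. \fin

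\end{document}
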